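\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\unif}{\mathbf{u}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poisson}}
\newcommand{\dtv}{\operatorname{d}_{\rm TV}}

\title{Distributed Inference of Symmetric Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

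\begin{document}
\maketitle

\begin{abstract}
Each of $n$ players holds one sample from an unknown distribution on $k$ symbols and sends $\ell$ bits to a referee. All parties share $r$ random bits. How many players are needed to infer a label-invariant property of the distribution? We show that for \emph{every} such problem that tolerates small perturbations in total variation, the answer is governed by one number. This is its resolution $t$, the reciprocal of the $\ell_\infty$ distance between its yes and no instances. With unlimited public coins the answer is $\Theta(t/\min\{\ell,\log t\})$, and no amount of interaction improves on this. With no public coins it is $\Theta(t^2/(2^\ell\log^3t)+t/\log t)$, provided $t\ge k^{\Omega(1)}$.

For problems of resolution $\Theta(k)$ we determine the whole tradeoff between $n$, $\ell$, and $r$ up to constant factors. These problems include estimating the entropy, the distance to uniformity, and the sorted distribution, each to a fixed accuracy. For all of them, the simulate-and-infer strategy of Acharya, Canonne, and Tyagi is within a factor $O(\log^2k)$ of the best private-coin protocol, and for short messages it loses exactly this factor.
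\end{abstract}

\tableofcontents

\section{Introduction}

Acoustic recorders are scattered over a rain forest. Each recognizes the species of one bird call and has enough power left to radio a few bits, far too few to name the species. The ecologist who collects the messages does not need a census. She wants the Shannon diversity of the forest, or the share of calls that come from its hundred most common species. How many recorders does she need? Does it matter whether they were given a common random seed, or can overhear one another?

Acharya, Canonne, and Tyagi~\cite{ACT18} formalized questions of this kind. In their model, $n$ players hold one sample each from a distribution $\p$ on $[k]$ and simultaneously send $\ell$ bits each to a referee. They showed that $O(k/2^\ell)$ players can simulate one sample at the referee, so any centralized algorithm can be run at this overhead. They also showed that public coins beat this \emph{simulate-and-infer} strategy for uniformity testing. They asked for the number of players required by a general inference task, and for the tasks on which simulate-and-infer is optimal.

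Learning and uniformity testing are now well understood, each through an analysis of its own. Much less is known about other properties of $\p$, including one as basic as entropy. We look for an answer that covers many problems at once.

\begin{question}
Is there one parameter of an inference problem that determines the number of players, for every message length and every amount of shared randomness?
\end{question}

We find such a parameter for problems that are \emph{symmetric}, meaning invariant under relabeling the alphabet, and that tolerate small perturbations in total variation. This is the setting of Valiant's canonical tester for centralized samples~\cite{Val11}.

\subsection{Main results}

Let $\cP$ and $\cQ$ be sets of distributions on $[k]$. A protocol \emph{solves} $(\cP,\cQ)$ if it decides whether $\p\in\cP$ or $\p\in\cQ$ with error probability at most $1/3$. Write $\cP^\tau$ for the set of distributions within total variation distance $\tau$ of some member of $\cP$. An \emph{$(\ell,r)$-SMP} is a simultaneous protocol with $\ell$ bits per player and $r\in\{0,1,\dots,\infty\}$ public random bits. In an \emph{$\ell$-bit blackboard protocol}, the players have unlimited public coins and may spread their $\ell$ bits over any number of turns, seeing everything written so far.

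For $t\ge1$, define
\begin{equation}\label{eq:rate}
\kappa(t)=2+\min\Big\{t,\ \max\Big\{2^\ell,\frac{t}{2^r}\Big\}\Big\},
\qquad
\psi_{\ell,r}(t)=\frac{t}{\ln\kappa(t)}+\frac{t\,\kappa(t)}{2^\ell\ln^3\kappa(t)} .
\end{equation}
Our upper bound also involves the factor
\[
\Gamma(t)=
\begin{cases}
1 & \text{if } r=\infty,\\
1+\ln^+(k/t)/\ln(t+2) & \text{if } r=0,\\
1+\ln^+(k/t) & \text{otherwise,}
\end{cases}
\]
where $\ln^+y=\max\{\ln y,0\}$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ for which the following holds. Let $\cP,\cQ$ be nonempty symmetric sets of distributions on $[k]$, and let $\tau\in(0,1/2]$, $t\ge1$, $\ell\ge1$, and $r\in\{0,1,\dots,\infty\}$.
\begin{enumerate}
\item[(i)] If $\|\p-\q\|_\infty>1/t$ for all $\p\in\cP^\tau$ and $\q\in\cQ^\tau$, then some $(\ell,r)$-SMP solves $(\cP,\cQ)$ with at most $\tau^{-C}\,\Gamma(t)\,\psi_{\ell,r}(t)$ players.
\item[(ii)] If $\|\p-\q\|_\infty\le1/t$ for some $\p\in\cP$ and $\q\in\cQ$, then every $(\ell,r)$-SMP that solves $(\cP^\tau,\cQ^\tau)$ has at least $\tau^{C}\psi_{\ell,r}(t)$ players. Every $\ell$-bit blackboard protocol that solves it has at least $\tau^{C}\psi_{\ell,\infty}(t)$ players.
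\end{enumerate}
\end{theorem}

Define the \emph{resolution} of a problem to be the reciprocal of the $\ell_\infty$ distance between its two classes. Fix $\tau$, and suppose that $(\cP,\cQ)$ and $(\cP^{2\tau},\cQ^{2\tau})$ both have resolution $\Theta(t)$. Then the problem $(\cP^\tau,\cQ^\tau)$ requires $\Theta(\psi_{\ell,r}(t))$ players in each of the following cases:
\begin{itemize}
\item $r=\infty$, for every $t$;
\item $r=0$, for every $t\ge k^{\Omega(1)}$;
\item $t=\Omega(k)$, for every $r$.
\end{itemize}
In the remaining cases our bounds differ by a factor $O(\log k)$. Some slack $\tau$ is unavoidable: testing exact uniformity has resolution $\Theta(k)$, yet takes only $O(k/2^{\ell/2})$ players with public coins~\cite{ACT18}. We have not optimized the polynomial dependence on $\tau$.

The standard functionals of a distribution have resolution $\Theta(k)$.

\begin{corollary}\label{cor:functionals}
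Fix $\eps\in(0,1/5]$ and let $1\le\ell\le\log k$. Consider estimating the entropy of $\p$ to within $\eps$, estimating the total variation distance of $\p$ from uniform to within $\eps$, or learning $\p$ up to relabeling to within total variation distance $\eps$. For each task and every $r$, the least number of players in an $(\ell,r)$-SMP is $\Theta_\eps(\psi_{\ell,r}(k))$. In particular, it is
\[
\Theta_\eps\Big(\frac{k^2}{2^\ell\log^3k}+\frac{k}{\log k}\Big)\ \text{ with private coins,}
\qquad
\Theta_\eps\Big(\frac k\ell\Big)\ \text{ with public coins.}
\]
For $\ell$-bit blackboard protocols it is also $\Theta_\eps(k/\ell)$.
\end{corollary}

To our knowledge, the best private-coin upper bound for these tasks was $O(k^2/(2^\ell\log k))$, obtained by simulate-and-infer. The known lower bounds were the centralized $\Omega(k/\log k)$ and those inherited from uniformity testing: $\Omega(k^{3/2}/2^\ell)$ for private coins~\cite{ACT20} and $\Omega(k/2^{\ell/2})$ for public coins~\cite{ACT18}.

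To interpret the theorem, let $s\asymp t/\log t$ be the centralized sample complexity, which is the case $\ell\ge\log k$.

\begin{description}
\item[Without public coins, simulation is nearly optimal.] The rate is $s+s^2/(2^\ell\log s)$. Simulating $s$ samples over an alphabet of size $t$ takes $st/2^\ell$ players, and no private-coin protocol improves on this by more than a factor $O(\log^2t)$. Thus the ``Flying Pony Question'' of~\cite{ACT18}, which has a negative answer in general, has a positive answer for our class up to logarithmic factors, with $\log t$ as the size of the problem. For the tasks of Corollary~\ref{cor:functionals}, simulation loses the full factor $\log^2k$ whenever $2^\ell\le k/\log^2k$.
\item[With public coins, one bit is almost as good as a sample.] The rate is $(s\log s)/\ell$ for $\ell\le\log t$. The gain from longer messages is linear in $\ell$, whereas it is exponential for learning and for uniformity testing.
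\item[Interaction adds nothing to public coins.] One simultaneous round matches every blackboard protocol up to a constant factor. The messages of our protocol depend on the problem only through $t$ and $\tau$.
\end{description}

\subsection{Proof techniques}

\paragraph{A universal protocol.}
The concave curve $M_\p(z)=\sum_x\min\{\p_x,z\}$ determines $\p$ up to relabeling. For a problem of resolution $t$, only its values at $z\ge1/t$ matter. To estimate $M_\p(1/t)$, we hash the alphabet and use the public coins to select a part with mass about $\kappa/t$. We place the buckets of this part in a finite affine plane. Each player watches $2^\ell-1$ parallel lines and reports which one contains her sample.

The referee never obtains a sample. For each bucket he obtains a Poisson count, in which the mass of the bucket is added to a background of $(\ln^2\kappa)/t$. Accepting this background shrinks the number of lines, and this is the saving over simulation. The background does no harm because probabilities are nonnegative. We approximate $\min\{a,1\}$ by a band-limited function of $\sqrt a$, and such a function has an exactly unbiased estimator whose variance is controlled uniformly over $a\ge0$.

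\paragraph{Lower bounds.}
From any two distributions at $\ell_\infty$ distance $1/t$, we build two product priors that stay close to them up to relabeling and whose marginals share $L\asymp\ln\kappa$ moments. We interpolate between the priors and follow the acceptance probability of the protocol. Its derivative is a sum over symbols $x$, and each term involves only the Taylor coefficients of order above $L$ in the single variable $\p_x$.

We bound these coefficients by letting $\p_x$ move in the complex plane. The main estimate, Lemma~\ref{lem:perturb}, shows that the nonlinear part of the response is proportional to the Fisher information about $\p_x$, under any pattern of interaction. Short messages limit the sum of these Fisher informations over $x$. When there are few public coins, we can also keep the priors away from every symbol whose Fisher information is large.

\subsection{Related prior work}

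\paragraph{Symmetric properties in the centralized setting.}
Valiant~\cite{Val11} showed that the sample complexity of a continuous symmetric property is determined, up to a factor $k^{o(1)}$, by the size of the probabilities one must know in order to decide it. Resolution is a version of his threshold, and our priors follow his idea of moving a little mass to match moments. The rate $k/\log k$ for entropy and related functionals is due to Valiant and Valiant~\cite{VV11}; see also~\cite{JVHW15,WY16,HJW18}. The centralized case of our upper bound is essentially in~\cite{VV16}. Unbiased estimation of smooth approximations, and its duality with moment matching, are classical~\cite{LNS99,CL11}. The gain from approximating near the endpoint $0$ also underlies~\cite{JVHW15,WY16}.

\paragraph{Inference under communication constraints.}
Tight bounds for learning and identity testing appear in~\cite{ACT18,ACT20}, and for sequentially interactive protocols in~\cite{ACLST22}. The tradeoff between players and public coins was determined for identity testing in~\cite{ACHST20}, by compressing the domain with few random bits. Our bound on the total Fisher information of a blackboard protocol is that of~\cite{HOW18,BHO20}. Our protocol uses subsampling at several scales as in~\cite{IW05}, along with lossless condensers and samplers~\cite{Vad12}. Finite geometries were used for frequency estimation in~\cite{FNNT22}.

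\paragraph{Functionals under other constraints.}
Entropy and power sums have been studied under local privacy~\cite{BI21,BBGMS22,Iss26}, and moment matching was applied to locally private protocols in~\cite{CGKM21}. For algorithms with little memory, see~\cite{CLM10,ABIS19}. Local privacy and memory constrain a protocol differently from message length, and these works do not give the bounds above.

\subsection{Organization}
Sections~\ref{sec:prelim} and~\ref{sec:model} fix the notation and the model. Section~\ref{sec:upper} proves part~(i) of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves part~(ii); neither depends on the other. Section~\ref{sec:apps} derives Corollary~\ref{cor:functionals}. One analytic lemma is proved in Appendix~\ref{app:surrogate}.

\section{Preliminaries}\label{sec:prelim}

The symbol $\log$ denotes the binary logarithm, and entropy $H$ is measured in nats. The letters $c,C$ denote positive absolute constants that may change from line to line. All accuracy parameters are at most $1/2$, so a factor such as $\tau^{-C}$ absorbs constants. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, $\unif_J$ for the uniform distribution on $J$, and $\delta_x$ for a point mass.

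For a nonnegative vector $v$, let
\[
S_v(y)=|\{x:v_x>y\}|,\qquad M_v(z)=\sum_x (v_x\wedge z)=\int_0^zS_v(y)\,dy .
\]
If $v$ and $w$ are sorted in the same order, then for every $z\ge0$
\begin{equation}\label{eq:sorted}
\int_z^\infty|S_v(y)-S_w(y)|\,dy=\sum_x|(v_x\vee z)-(w_x\vee z)| .
\end{equation}
For a distribution $\p$ on $[k]$ we have $S_\p(y)\le1/y$ and $M_\p(z)\le kz$. Integrating term by term gives
\begin{equation}\label{eq:entropy}
H(\p)=\int_0^1M_\p(z)\,\frac{dz}{z}-1 .
\end{equation}

\section{Communication and Inference Protocols}\label{sec:model}

Player $i\in[n]$ holds $X_i$, where $X_1,\dots,X_n$ are independent with law $\p$. A public seed $\omega$, independent of the samples, is known to everyone. The players and the referee may also use private randomness. All tasks must be solved with probability at least $2/3$.

\paragraph{Simultaneous protocols.}
In an $(\ell,r)$-SMP, $\omega$ is uniform on $\{0,1\}^r$. Player $i$ sends $m\in\{0,1\}^\ell$ with probability $W_i^\omega(m\mid X_i)$, and the referee answers from the messages and $\omega$.

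\paragraph{Blackboard protocols.}
At each step, $\omega$ and the bits written so far determine whether to stop and, if not, who writes next. That player writes one bit, which may depend on her sample, the board, and her randomness. No player writes more than $\ell$ bits in any execution. Every $(\ell,r)$-SMP is such a protocol.

For fixed $\omega$, the probability of a transcript $\pi$ on inputs $x_1,\dots,x_n$ factors as $\prod_ig_{i,\pi}(x_i)$. Here $g_{i,\pi}(x_i)\in[0,1]$ is the product of the conditional probabilities of the bits of player $i$. If her bits are replaced by fair coin flips, then $\pi$ has probability at least $2^{-\ell}\prod_{j\ne i}g_{j,\pi}(x_j)$. Hence, as in~\cite{HOW18,BHO20},
\begin{equation}\label{eq:kraft}
\sum_\pi\prod_{j\ne i}g_{j,\pi}(x_j)\le2^\ell .
\end{equation}

\section{Upper Bound: A Universal Protocol}\label{sec:upper}

We fix $\ell$ and $r$ and write $\psi=\psi_{\ell,r}$. Say that $\q$ is \emph{$(t,\tau)$-close} to $\q'$ if, after relabeling them, there is a distribution $\q''$ with $\dtv(\q,\q'')\le\tau$ and $\|\q''-\q'\|_\infty\le1/t$.

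\begin{theorem}\label{thm:upper}
For $t\ge1$ and $\tau\in(0,1/2]$, there is an $(\ell,r)$-SMP with at most $\tau^{-C}\Gamma(t)\psi(t)$ players whose referee outputs a set $\cC$ of distributions such that:
\begin{enumerate}
\item[(a)] $\p\in\cC$ with probability at least $2/3$;
\item[(b)] any two members of $\cC$ are $(t,\tau)$-close;
\item[(c)] the entropies of any two members of $\cC$ differ by at most $\tau+k/t$.
\end{enumerate}
\end{theorem}

This implies Theorem~\ref{thm:main}(i). Under its hypothesis, (b) prevents $\cC$ from meeting both $\cP$ and $\cQ$, so the referee answers with the class that $\cC$ meets.

\subsection{Reduction to estimating a curve}

We derive Theorem~\ref{thm:upper} from the following proposition, which is proved in the next two subsections.

\begin{proposition}\label{prop:point}
For $T\ge1$ and $\eps\in(0,1/2]$, there is an $(\ell,r)$-SMP with at most $\eps^{-C}\Gamma(T)\psi(T)$ players whose output $\hat M$ satisfies $\E|\hat M-M_\p(1/T)|\le\eps$ for every $\p$.
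\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $j\ge1$, cut $I_j=[2^{j-1}/t,2^j/t]$ into $m_j=\lceil10j^2/\tau\rceil$ equal pieces. Note that $\sum_j4/m_j\le2\tau/3$. At each of the $m_j+1$ endpoints $z$, estimate $M_\p(z)$ with expected error $m_j^{-4}$. For $z\ge1$ the value is $1$ and no players are needed. For $z<1$ use Proposition~\ref{prop:point}, with fresh players each time but always the same seed.

Let $\cC$ consist of all $\q$ such that, for every $j$, $M_\q$ is within $1/(2m_j^2)$ of the estimates made in $I_j$. By Markov's inequality and a union bound,
\[
\Pr[\p\notin\cC]\le\sum_j\frac{2(m_j+1)}{m_j^2}\le\sum_j\frac4{m_j}\le\frac13 .
\]

To count the players, let $1\le y\le t$. Then $\kappa(t)/y\le\kappa(t/y)\le\kappa(t)$ and $\kappa(t/y)\ge3$, so $\ln\kappa(t)\le(1+\ln y)\ln\kappa(t/y)$. It follows that
\[
\Gamma(t/y)\,\psi(t/y)\le\frac{(1+\ln y)^4}{y}\,\Gamma(t)\psi(t).
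\]
The total is therefore at most $\sum_jm_j^C2^{-j}\,\Gamma(t)\psi(t)\le\tau^{-C}\Gamma(t)\psi(t)$.

Now let $\q,\q'\in\cC$ be sorted, and put $f=S_\q-S_{\q'}$. On a piece of $I_j$, which has length $h=2^{j-1}/(tm_j)$, we have $|\int f|\le2/m_j^2$. The integral of $|f|$ over the piece exceeds $|\int f|$ by at most $h$ times the oscillation of $f$. Since $S_\q$ and $S_{\q'}$ are monotone and at most $t/2^{j-1}$ on $I_j$, the oscillations over all pieces sum to at most $2t/2^{j-1}$. Thus $\int_{I_j}|f|\le4/m_j$, and \eqref{eq:sorted} gives
\[
\sum_x\big(|\q_x-\q'_x|-1/t\big)_+\le\int_{1/t}^\infty|f|\le\tau .
\]
Clip the entries of $\q-\q'$ to $[-1/t,1/t]$. The positive and negative parts each lose mass at most $\tau$. Scale down the part that lost less until the losses are equal, and call the resulting vector $d$. Then $\q''=\q'+d$ sums to $1$ and lies coordinatewise between $\q$ and $\q'$. This distribution proves (b).

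For (c), each of $M_\q$ and $M_{\q'}$ increases by at most $1/m_j$ across a piece of $I_j$. So $|M_\q-M_{\q'}|\le2/m_j$ on all of $I_j$. On $[0,1/t]$ the difference is at most $kz$. Now apply \eqref{eq:entropy}.
\end{proof}

\subsection{Counting samples along lines}

The next lemma supplies a substitute for $a\wedge1$ that can be estimated without bias. Its proof is in Appendix~\ref{app:surrogate}. Let $\xi$ denote a standard complex Gaussian, so that $\xi$ is rotation invariant and $|\xi|^2$ is exponential with mean $1$.

\begin{lemma}\label{lem:surrogate}
For every $\Omega\ge1$ there is an entire function $\phi$, real on $\mathbb R$, with the following properties.
\begin{enumerate}
\item[(a)] For $a\ge0$ and $\zeta\in\mathbb C$,
\[
|\phi(a)-(a\wedge1)|\le\frac{Ca}{\Omega},\qquad
|\phi(a+\zeta)|\le C\exp\Big(\Omega\min\Big\{\sqrt{|\zeta|},\frac{|\zeta|}{\sqrt a}\Big\}\Big).
\]
\item[(b)] Let $N_j$ be finitely many independent Poisson variables, and let $A_b=\sum_jc_{bj}N_j$ with known real coefficients. Put $a_b=\E A_b$, and let $s_b>0$ satisfy $\Var A_b\le s_b^2$. There are statistics $Y_b$, depending only on the $N_j$ and the coefficients, with $\E Y_b=\phi(a_b)$ and
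\[
|\Cov(Y_b,Y_{b'})|\le\frac{|\Cov(A_b,A_{b'})|}{s_bs_{b'}}\cdot\max_{b''}\E|\phi(a_{b''}+s_{b''}\xi)|^2 .
\]
\end{enumerate}
\end{lemma}

We first treat an alphabet that has already been compressed.

\begin{lemma}\label{lem:lines}
Let $\kappa\ge3$, $L=\ln\kappa$, $T\ge\kappa/3$, $\delta\in(0,1/2]$, and $B\le\kappa^{9/8}/\delta$. Let $h\colon[k]\to[B]\cup\{\bot\}$ be known to all parties, and put $a_b=T\,\p(h^{-1}(b))$ for $b\in[B]$. There is an $(\ell,0)$-SMP with at most
\[
\delta^{-C}\Big(\frac TL+\frac{T\kappa}{2^\ell L^3}\Big)
\]
players with the following guarantee. If $\|a\|_1\le\kappa/\delta$, its output is within $\delta\kappa$ of $\sum_b(a_b\wedge1)$ with probability at least $1-\delta$.
\end{lemma}

\begin{proof}
\emph{The geometry.} Fix an absolute constant $C_0\ge2$ with $2\ln^2y\le C_0y^{1/8}$ for all $y\ge3$. Choose a prime $K$ between $C_0\kappa/(\delta L^2)$ and twice this number, and let $m=\lceil B/K\rceil$. Then $m\le2\kappa^{1/4}\le K$. Identify the buckets $[B]$ with distinct points of
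\[
\{(u,u^2+i):u\in\mathbb F_K,\ 0\le i<m\}\subseteq\mathbb F_K^2 .
\]
This set is a union of $m$ parabolas, so every line $\Lambda$ contains at most $2m$ buckets. Write $a(\Lambda)$ for the sum of $a_b$ over them.

\emph{The messages.} With $C_1$ a large absolute constant, set
\[
\Omega=\frac{C_1}{\delta^2},\qquad\Theta=2(12\Omega)^4,\qquad\lambda=\frac\Theta L,\qquad\mu=\frac{\lambda T}K .
\]
Split each of the $K+1$ parallel classes of lines into $\lceil K/(2^\ell-1)\rceil$ groups of at most $2^\ell-1$ lines. Assign a team of players to each group. A player reports which line of her group contains $h(X)$, or that none does. The players in $K$ further teams report whether $h(X)\ne\bot$.

Assume for now that the team sizes are independent $\Poi(\mu)$ variables. The referee then obtains independent counts $N_\Lambda\sim\Poi(\lambda a(\Lambda)/K)$, one for each line. The further teams give one more independent count $N_0\sim\Poi(\lambda\|a\|_1)$.

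\emph{The estimator.} Put
\[
A_b=\frac1\lambda\Big(\sum_{\Lambda\ni b}N_\Lambda-\frac{N_0}K\Big).
\]
The $K+1$ lines through $b$ cover every other point exactly once, so $\E A_b=a_b$. Since $\|a\|_1/K\le L^2/2$,
\[
\Var A_b=\frac1\lambda\Big(a_b+\frac{\|a\|_1}K+\frac{\|a\|_1}{K^2}\Big)\le\frac{a_b+L^2}\lambda=:s_b^2 .
\]
If $b\ne b'$ and $\Lambda$ is the line through them, then $\Cov(A_b,A_{b'})=\lambda^{-1}(a(\Lambda)/K+\|a\|_1/K^2)$. Using $s_bs_{b'}\ge1/\lambda$ and $\sum_\Lambda a(\Lambda)=(K+1)\|a\|_1$, we get
\begin{equation}\label{eq:correlations}
\sum_{b,b'}\frac{|\Cov(A_b,A_{b'})|}{s_bs_{b'}}\le B+4m^2\,\frac{K+1}K\,\|a\|_1+m^2\|a\|_1\le\frac{C\kappa^{3/2}}\delta .
\end{equation}
Take $\phi$ and $Y_b$ from Lemma~\ref{lem:surrogate}, and let $Y=\sum_bY_b$. Its bias as an estimate of $\sum_b(a_b\wedge1)$ is at most $C\|a\|_1/\Omega\le\delta\kappa/2$.

\emph{The variance.} If $a_b\ge L^2$, then $s_b/\sqrt{a_b}\le\sqrt{2L/\Theta}$. If $a_b<L^2$, then $s_b\le\sqrt{2L^3/\Theta}$, and hence $\sqrt{s_b|\xi|}\le(2/\Theta)^{1/4}(L+\sqrt L\,|\xi|)$. In both cases,
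\[
2\Omega\min\Big\{\sqrt{s_b|\xi|},\frac{s_b|\xi|}{\sqrt{a_b}}\Big\}\le\frac{L+\sqrt L\,|\xi|}6\le\frac L4+\frac{|\xi|^2}{12}.
\]
Therefore $\E|\phi(a_b+s_b\xi)|^2\le C\kappa^{1/4}$ for every $b$, and \eqref{eq:correlations} gives $\Var Y\le C\kappa^2/\delta$. The referee averages $O(\delta^{-4})$ independent copies of $Y$. By Chebyshev's inequality, the average is within $\delta\kappa/2$ of its mean except with probability $\delta/2$.

\emph{The number of players.} Give each team $\lceil8\mu\rceil$ players, and let the referee read a $\Poi(\mu)$ number of their messages. A team runs out with probability at most $e^{-\mu}$. There are at most $C\delta^{-6}\kappa^2$ teams in all, and $\mu\ge\Theta\delta L/(6C_0)$. So for large $C_1$, no team runs out except with probability $\delta/2$. The number of players is $O(\delta^{-4}\mu K(1+K/2^\ell))$. As $\mu K=\Theta T/L$, this is the stated bound.
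\end{proof}

\subsection{Compressing the alphabet with few coins}

\begin{proof}[Proof of Proposition~\ref{prop:point}]
It suffices to achieve expected error $O(\eps)$. Let $\kappa=\kappa(T)$ and $G=\lceil T/\kappa\rceil$. By \eqref{eq:rate},
\[
G\le2^r,\qquad\kappa\le3T,\qquad T\le G\kappa\le4T .
\]
Let $\beta=\kappa^{1/8}$ if $r=0$, and $\beta=3^{1/8}$ otherwise. Set
\[
B=\Big\lceil\frac{2e\beta\kappa}\eps\Big\rceil,\qquad
D=\Big\lceil\frac1\eps\Big(1+\frac{2+\ln^+(k/T)}{\ln\beta}\Big)\Big\rceil .
\]
For finite $r$, we have $D=O(\Gamma(T)/\eps)$.

\emph{A fixed family of hash functions.} There exist $g_1,\dots,g_D\colon[k]\to[G]\times[B]$ such that
\begin{equation}\label{eq:lossless}
\frac1D\sum_d|g_d(A)|\ge(1-\eps)|A|\qquad\text{whenever }|A|\le\lceil T\rceil .
\end{equation}
To see this, choose the functions at random and fix a set $A$ of size $s\le\lceil T\rceil\le2T$. Reveal the $Ds$ values on $A$ one at a time. Each repeats an earlier value of the same function with conditional probability at most $s/(GB)$. By the Chernoff bound, there are more than $\eps Ds$ repeats with probability at most $(es/(\eps GB))^{\eps Ds}\le(s/(2T\beta))^{\eps Ds}$. Since $\eps D\ge1$, a union bound over sets of size $s$ gives at most
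\[
\Big(\frac{ek}{2T}\,\beta^{-\eps D}\Big)^s\le3^{-s}.
\]
The sum over $s\ge1$ is less than $1$, which proves \eqref{eq:lossless}.

Let $y_x=(T\p_x)\wedge1$, so that $\|y\|_1=TM_\p(1/T)\le T$. For $d\in[D]$ and $i\in[G]$, define
\[
Z(d,i)=\sum_{b}\Big(T\,\p\big(g_d^{-1}(i,b)\big)\wedge1\Big)=\sum_b\Big(y\big(g_d^{-1}(i,b)\big)\wedge1\Big).
\]
The last expression is concave in $y$. The vector $y$ is a convex combination of indicators of sets of size at most $\lceil T\rceil$, since these are the vertices of $\{y\in[0,1]^k:\|y\|_1\le\lceil T\rceil\}$. Hence \eqref{eq:lossless} gives
\[
(1-\eps)\|y\|_1\le\frac1D\sum_{d,i}Z(d,i)\le\|y\|_1 .
\]
For uniformly random $(d,i)$, the mean of $(G/T)Z(d,i)$ is therefore within $\eps$ of $M_\p(1/T)$. Also $Z(d,i)\le Z_{\max}:=B\wedge T$. We have $Z_{\max}\le C\kappa/\eps$, because $T\le\kappa$ if $r=0$ and $B\le C\kappa/\eps$ otherwise.

\emph{One run.} Given $(d,i)$, let $h(x)=b$ if $g_d(x)=(i,b)$, and let $h(x)=\bot$ if the first coordinate of $g_d(x)$ is not $i$. Apply Lemma~\ref{lem:lines} with $\delta=c\eps^2$, and clip the output to $[0,Z_{\max}]$ to obtain $\hat Z$. For each $d$, the condition $\|a\|_1\le\kappa/\delta$ fails for at most $\delta T/\kappa\le\delta G$ values of $i$. For uniform $(d,i)$ and small $c$, it follows that
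\[
\frac GT\,\E|\hat Z-Z(d,i)|\le\frac4\kappa\,(\delta\kappa+2\delta Z_{\max})\le\eps .
\]
Thus $\hat W=(G/T)\hat Z$ lies in $[0,C/\eps]$ and has mean within $2\eps$ of $M_\p(1/T)$. The output $\hat M$ will be the average of $\hat W$ over $R=O(\eps^{-4})$ runs on fresh players.

\emph{Choosing the indices.} If $r=\infty$, draw $(d,i)$ from the public coins independently for each run. Chebyshev's inequality in $L^2$ form finishes the proof.

Suppose $r$ is finite. In each run, separate sets of players carry out the protocol for all $D$ values of $d$, and the referee privately picks one value. This multiplies the number of players by $D$.

The seed $\omega$ supplies the indices $i_1(\omega),\dots,i_R(\omega)$ from a fixed table. We choose the table so that
\begin{equation}\label{eq:sampler}
\E_\omega\Big|\frac1R\sum_{j=1}^Rf(i_j(\omega))-\frac1G\sum_{i=1}^Gf(i)\Big|\le\eps
\qquad\text{for all }f\colon[G]\to[0,C/\eps].
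\end{equation}
A random table works. By convexity, it is enough to check the $2^G$ extreme functions $f$. For each of them, and each of the $2^{2^r}$ ways to replace the absolute values by signs, Hoeffding's inequality bounds the failure probability by $\exp(-c\eps^4R2^r)$. Since $G\le2^r$, the union bound succeeds when $R\eps^4$ is a large constant.

Apply \eqref{eq:sampler} to $f(i)=\E[\hat W\mid i]$. Given $\omega$, the runs are independent, so $\hat M$ has conditional standard deviation at most $C/(\eps\sqrt R)\le\eps$. Altogether, $\E|\hat M-M_\p(1/T)|\le4\eps$.
\end{proof}

\section{Lower Bound for Simultaneous and Interactive Protocols}\label{sec:lower}

We prove a slightly stronger form of Theorem~\ref{thm:main}(ii). Its last sentence is needed for entropy.

\begin{theorem}\label{thm:lower}
Let $\|\p^0-\p^1\|_\infty\le1/t$ with $t\ge1$, and let $\tau\in(0,1/2]$. Let $\cP_j$ be the set of relabelings of $\p^j$. Every $(\ell,r)$-SMP that solves $(\cP_0^\tau,\cP_1^\tau)$ has $n\ge\tau^C\psi_{\ell,r}(t)$ players, and every $\ell$-bit blackboard protocol that solves it has $n\ge\tau^C\psi_{\ell,\infty}(t)$. This holds even if the protocol must be correct only when $\|\p\|_2^2\le\tau^{-C}(\|\p^0\|_2^2+1/t)$.
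\end{theorem}

\subsection{Perturbing one symbol}

Fix a blackboard protocol, a seed $\omega$, a distribution $\p$, and a symbol $x$ with $\p_x>0$. In this subsection, expectations are over the transcript $\pi$ under $\p$. Define
\[
s_i=\frac{g_{i,\pi}(x)}{\langle\p,g_{i,\pi}\rangle}-1\ \ge-1,\qquad
\bar s=\sum_is_i,\qquad
V=V_\omega(\p,x)=\sum_i\E s_i^2 .
\]
For a set $A$ of players, $\prod_{i\in A}(1+s_i)$ is the likelihood ratio of the transcript when those players are all given the input $x$. Its mean is $1$. Hence $\E s_i=0$ and $\E s_is_j=0$ for $i\ne j$, and so $\E\bar s^2=V$. Since $g_{i,\pi}^2\le g_{i,\pi}$, \eqref{eq:kraft} gives
\begin{equation}\label{eq:budget}
\sum_{x:\,\p_x>0}\p_xV_\omega(\p,x)\le\sum_i\E\frac1{\langle\p,g_{i,\pi}\rangle}\le n2^\ell .
\end{equation}

Let $\mathrm{acc}(\pi)\in[0,1]$ be the probability that the referee answers $1$ on transcript $\pi$. The polynomial
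\[
F(\zeta)=\E\Big[\mathrm{acc}(\pi)\prod_i(1+\zeta s_i)\Big]
\]
is the acceptance probability under $(1-\zeta)\p+\zeta\delta_x$ whenever this is a distribution.

\begin{lemma}\label{lem:perturb}
Let $\zeta\in\mathbb C$ and $|\zeta|\le\rho$. Then $|F(\zeta)|\le e^{2n\rho}$, $|F'(0)|\le\sqrt V$, and
\[
|F(\zeta)-F(0)-\zeta F'(0)|\le C\rho^2Ve^{2n\rho}.
\]
For an SMP, the last bound also holds with $e^{\rho^2V}$ in place of $e^{2n\rho}$.
\end{lemma}

\begin{proof}
Write $\Pi=\prod_i(1+\zeta s_i)$ and $\rho'=\rho/(1+2\rho)\le1/2$. Let $P$ and $P'$ be the laws of the transcript under $\p$ and $(1-\rho')\p+\rho'\delta_x$. Since $|s_i|\le2+s_i$,
\begin{equation}\label{eq:majorant}
|\Pi|\le(1+2\rho)^n\prod_i(1+\rho's_i)\le e^{2n\rho}\,\frac{dP'}{dP}.
\end{equation}
This proves the first claim. The second follows from $|F'(0)|\le\E|\bar s|$.

For the third, we bound $\E|\Pi-1-\zeta\bar s|$. Let $Q=\rho^2(\bar s^2+\sum_is_i^2)$, so that $\E Q=2\rho^2V$. Let $\mathcal E$ be the event $Q>1/4$.

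Outside $\mathcal E$, all $|\zeta s_i|$ and $|\zeta\bar s|$ are at most $1/2$. So $\Pi=\exp(\zeta\bar s+O(Q))$, and $|\Pi-1-\zeta\bar s|\le CQ$. On $\mathcal E$ we have $|1+\zeta\bar s|\le1+\sqrt Q\le6Q$. By \eqref{eq:majorant}, it remains to show that $P'(\mathcal E)\le C\rho^2V$.

Using $\E s_i=0$ and $\ln(1+u)\ge u-u^2$ for $u\ge-1/2$, we bound the Kullback--Leibler divergence by
\[
D(P\|P')=-\sum_i\E\ln(1+\rho's_i)\le\rho^2V .
\]
Consequently,
\[
P'(\mathcal E)\le2P(\mathcal E)+2\sum_\pi\big(\sqrt{P(\pi)}-\sqrt{P'(\pi)}\big)^2\le8\,\E Q+2D(P\|P')\le18\rho^2V .
\]

In an SMP, the $s_i$ are independent. Therefore
\[
\E|\Pi-1-\zeta\bar s|^2=\prod_i(1+|\zeta|^2\,\E s_i^2)-1-|\zeta|^2V\le(\rho^2V)^2e^{\rho^2V},
\]
which gives the last claim.
\end{proof}

\subsection{The hard instances}

We first show that a small amount of added mass can equalize many moments.

\begin{lemma}\label{lem:moments}
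Let $\mu_0,\mu_1$ be finite measures on $[0,z]$ whose first moments are equal and at most $1$. Let $y_0\ge z$, let $L\ge2$ be an integer, and let $b=12L^2y_0$. There are measures $\gamma_0,\gamma_1$ on $[y_0,b]$ with $\int y^2\,d\gamma_j\le20z$ such that $\mu_0+\gamma_0$ and $\mu_1+\gamma_1$ have the same moments of orders $1,\dots,L$.
\end{lemma}

\begin{proof}
Let $P(y)=\alpha y+y^2R(y)$ be a real polynomial of degree at most $L$, and suppose that $|P(y)/y^2|\le1$ on $[y_0,b]$. Let $\|R\|$ be the maximum of $|R|$ on $[0,b]$. Markov's inequality for polynomials gives $|R'|\le2L^2\|R\|/b$ on $[0,b]$. So $R$ varies by at most $\|R\|/6$ on any subinterval of length $y_0$.

Comparing the values of $\alpha/y+R(y)$ at $y_0$ and $2y_0$ gives $|\alpha|/(2y_0)\le2+\|R\|/6$. Hence
\[
\|R\|\le1+\frac{|\alpha|}{y_0}+\frac{\|R\|}6\le5+\frac{\|R\|}2 ,
\]
and $\|R\|\le10$. As the first moments agree,
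\[
\Big|\int P\,d(\mu_1-\mu_0)\Big|=\Big|\int y^2R\,d(\mu_1-\mu_0)\Big|\le20z .
\]
Thus $P/y^2\mapsto\int P\,d(\mu_1-\mu_0)$ is a linear functional of norm at most $20z$ on a subspace of the continuous functions on $[y_0,b]$. By the Hahn--Banach and Riesz theorems, it is represented by a signed measure $\chi=\chi^+-\chi^-$ of total variation norm at most $20z$. Take $\gamma_0=y^{-2}\chi^+$ and $\gamma_1=y^{-2}\chi^-$.
\end{proof}

\paragraph{Parameters.}
Fix a protocol as in Theorem~\ref{thm:lower}, taking $r=\infty$ if it is a blackboard protocol. Let $\kappa=\kappa(t)$. With $C_2$ a large absolute constant, set
\[
\eps=\frac\tau{108},\quad
L=\Big\lceil C_2\ln\frac\kappa\eps\Big\rceil,\quad
z=\frac1{\eps t},\quad
y_0=\frac{20z}\eps,\quad
b=12L^2y_0=\frac{240L^2}{\eps^2t}.
\]
We may assume $b\le\eps^2/8$. Otherwise $t\le\eps^{-C}$, and the theorem follows from $n\ge1$.

Let $J=\{x:\p^0_x\vee\p^1_x\le z\}$ be the set of light symbols. Its complement has at most $2/z$ elements, so
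\begin{equation}\label{eq:heavy}
\sum_{x\notin J}|\p^0_x-\p^1_x|\le2\eps .
\end{equation}
We may also assume $|J|z\ge\eps$. Otherwise $\|\p^0-\p^1\|_1\le3\eps$, so $\p^0$ lies in both $\cP_0^\tau$ and $\cP_1^\tau$, and no protocol exists.

\paragraph{The symbols to be perturbed.}
If $r=\infty$, let $I=J$. For finite $r$ and $x\in J$, define
\[
U_\omega(x)=\sum_{i}\sum_{m}\frac{W_i^\omega(m\mid x)^2}{\langle\unif_J,W_i^\omega(m\mid\cdot)\rangle},
\]
with $0/0=0$. For each $\omega$, the average of $U_\omega$ over $J$ is at most $n2^\ell$. Let $I$ be the set of $x\in J$ with $\sum_\omega U_\omega(x)\le n2^{\ell+r}/\eps$. Then $|I|\ge(1-\eps)|J|$. Moreover, for $\eta>0$ and any distribution $\p\ge\eta\,\unif_J$,
\begin{equation}\label{eq:uniformV}
V_\omega(\p,x)\le\frac{U_\omega(x)}\eta\le\frac{n2^{\ell+r}}{\eps\eta}\qquad\text{for all }x\in I\text{ and all }\omega .
\end{equation}

\paragraph{The priors.}
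Restrict $\p^0$ and $\p^1$ to $J$, and scale down the heavier restriction so that the two have equal mass. Call the results $v^0$ and $v^1$. By \eqref{eq:heavy}, the scaling removes mass at most $2\eps$.

Apply Lemma~\ref{lem:moments} to $\mu_j=\sum_{x\in J}\delta_{v^j_x}$. Each $\gamma_j$ has first moment at most $20z/y_0=\eps$, and total mass at most $\eps/y_0\le\eps|J|$. We can therefore choose $c_j\ge0$ so that
\[
\nu_j=\frac{1-\eps}{|J|}(\mu_j+\gamma_j)+c_j\delta_0
\]
is a probability measure on $[0,b]$. The measures $\nu_0$ and $\nu_1$ share their moments of orders $0,\dots,L$, and each has mean at most $1/|J|$.

For a vector $\theta$ with entries in $[0,b]$ on $I$ and zero elsewhere, define
\[
\p_\theta=\frac1N\big(\p^0\mathbf 1_{[k]\setminus J}+\eps\,\unif_J+\theta\big),
\]
where $N=N(\theta)\ge\eps$ is the normalizing constant.

\begin{lemma}\label{lem:priors}
Let $j\in\{0,1\}$, and let $(\theta_x)_{x\in I}$ be independent with law $\nu_j$. With probability at least $7/8$, we have $\p_\theta\in\cP_j^\tau$ and $\|\p_\theta\|_2^2\le\tau^{-C}(\|\p^0\|_2^2+1/t)$.
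\end{lemma}

\begin{proof}
For $y>0$, the variable $S_\theta(y)$ is binomial with mean
\[
\beta\big(S_{v^j}(y)+\gamma_j((y,\infty))\big)\le\frac2y,
\qquad\text{where }\beta=\frac{(1-\eps)|I|}{|J|}\in[1-2\eps,1].
\]
Bounding its bias and its standard deviation separately gives
\[
\E\int_0^b|S_\theta-S_{v^j}|\le2\eps+\eps+\int_0^b\sqrt{2/y}\,dy=3\eps+\sqrt{8b}\le4\eps .
\]
By \eqref{eq:sorted}, the integral on the left is the $\ell_1$ distance from $\theta$ to a rearrangement of $v^j$ within $J$. Add $2\eps$ for \eqref{eq:heavy}, $2\eps$ for the scaling, and $\eps$ for the term $\eps\unif_J$. We find that $N\p_\theta$ is at expected $\ell_1$ distance at most $9\eps$ from $\cP_j$.

Normalizing at most doubles this distance. So the expected total variation distance from $\p_\theta$ to $\cP_j$ is at most $9\eps=\tau/12$, and $\p_\theta\in\cP_j^\tau$ except with probability $1/12$.

Next, $\E\|\theta\|_2^2\le21z$, so $\|\theta\|_2^2\le504z$ except with probability $1/24$. The norm bound follows, since $\|\eps\unif_J\|_2^2\le z$ and $N\ge\eps$.
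\end{proof}

\subsection{Interpolating between the priors}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\Phi_\omega(\theta)$ be the probability that the referee answers $1$ under $\p_\theta$ with seed $\omega$. For $u\in[0,1]$, let $\E_u$ denote expectation over $\omega$ and over independent coordinates $\theta_x\sim(1-u)\nu_0+u\nu_1$, $x\in I$. Correctness of the protocol and Lemma~\ref{lem:priors} give $\E_1\Phi-\E_0\Phi\ge1/3-2/8=1/12$. Differentiating in $u$, we obtain
\begin{equation}\label{eq:interpolation}
\frac1{12}\le\int_0^1\E_u\sum_{x\in I}\Delta_x\,du,
\qquad
\Delta_x=\int\Phi_\omega(\theta^{x\to y})\,(\nu_1-\nu_0)(dy).
\end{equation}
Here $\theta^{x\to y}$ is $\theta$ with coordinate $x$ replaced by $y$. We bound $\sum_x|\Delta_x|$ for every fixed $\theta$ and $\omega$.

Fix $x\in I$, and apply Lemma~\ref{lem:perturb} with $\p=\p_\theta$. Adding $w$ to $\theta_x$ changes the acceptance probability to
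\[
f(w)=F\Big(\frac w{N+w}\Big)=\sum_{i\ge0}f_iw^i .
\]
Since $6b\le\eps/2\le N/2$, the function $f$ is analytic on a neighborhood of the disc $|w|\le6b$. On this disc, $\zeta=w/(N+w)$ satisfies $|\zeta|\le\rho:=12b/N$ and $|\zeta-w/N|\le\rho^2$. Define
\[
\Xi_1=\frac{24nb}\eps,\qquad\Xi_2=\frac{144\,nb^2\,2^{\ell+r}}{\eps^3}.
\]
Then $2n\rho\le\Xi_1$. For finite $r$, \eqref{eq:uniformV} with $\eta=\eps/N$ gives $\rho^2V\le\Xi_2$. Let $\Xi$ stand for $\Xi_1$ or, when $r$ is finite, for either of the two. On the disc, Lemma~\ref{lem:perturb} yields
\[
|f(w)|\le e^{\Xi_1},\qquad
\Big|f(w)-F(0)-\frac wNF'(0)\Big|\le C\rho^2(1+V)e^{\Xi}.
\]
Let $A_x$ be the smaller of these two bounds. Cauchy's estimates give $|f_i|\le A_x(6b)^{-i}$ for $i\ge2$.

Now $\Delta_x=\int f(y-\theta_x)\,(\nu_1-\nu_0)(dy)$. The terms of degree at most $L$ integrate to zero, because the moments match. The remainder $R(y)=\sum_{i>L}f_i(y-\theta_x)^i$ satisfies $|R'|\le A_x3^{-L}/b$ on $[0,b]$. Hence
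\[
|\Delta_x|=\Big|\int(R(y)-R(0))\,(\nu_1-\nu_0)(dy)\Big|\le\frac{A_x3^{-L}}b\cdot\frac2{|J|}.
\]
Since $\p_\theta\ge(\eps/N)\unif_J$, \eqref{eq:budget} gives $|J|^{-1}\sum_{x\in I}V_\omega(\p_\theta,x)\le Nn2^\ell/\eps$. Sum over $x$, use $N\ge\eps$, and substitute in \eqref{eq:interpolation}:
\begin{equation}\label{eq:master}
\frac1{12}\le C\,3^{-L}\min\Big\{\frac{e^{\Xi_1}}b,\ \frac{nb\,2^\ell}{\eps^2}\,e^{\Xi}\Big\}.
\end{equation}
Choose $C_2$ so large that $C\eps^{-2}L\kappa e^{-L/2}<1/12$, where $C$ is the constant in \eqref{eq:master}. We now obtain the two terms of $\psi_{\ell,r}(t)$ in turn.

\emph{The first term.} Suppose $\Xi_1\le L/2$. Then $nb\le L$. Since $1/b\le t$ and $t\wedge2^\ell\le\kappa$, the minimum in \eqref{eq:master} with $\Xi=\Xi_1$ is at most $\eps^{-2}L\kappa e^{L/2}$. This contradicts the choice of $C_2$. So $\Xi_1>L/2$, which means
\[
n\ge c\,\eps^3\,\frac tL .
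\]

\emph{The second term.} If $t/2^r\le2^\ell$, which includes $r=\infty$, then $\kappa\le2^{\ell+1}$. In that case the second term of $\psi_{\ell,r}(t)$ is at most twice the first.

Otherwise $r$ is finite and $t/2^r\le\kappa\le2t/2^r$. Suppose $\Xi_2\le L/2$. Then $nb2^\ell\le L/(b2^r)\le L\kappa$, and \eqref{eq:master} with $\Xi=\Xi_2$ gives the same contradiction. So $\Xi_2>L/2$, which means
\[
n\ge c\,\eps^7\frac{t^2}{2^{\ell+r}L^3}\ge\frac c2\,\eps^7\frac{t\kappa}{2^\ell L^3}.
\]
Finally, $L\le C\eps^{-1}\ln\kappa$, and the theorem follows.
\end{proof}

\section{Applications to Functional Estimation}\label{sec:apps}

By \eqref{eq:rate}, changing $t$ by a constant factor changes $\psi_{\ell,r}(t)$ by at most a constant factor.

\begin{proof}[Proof of Corollary~\ref{cor:functionals}]
For the upper bounds, apply Theorem~\ref{thm:upper} with $\tau=\eps/2$ and $t=k/\tau$, so that $\Gamma(t)=1$. The referee picks any $\hat\p\in\cC$. Suppose $\p\in\cC$. By (b), a relabeling of $\hat\p$ is within total variation distance $\tau+k/t=\eps$ of $\p$. In particular, the distances of $\hat\p$ and $\p$ from uniform differ by at most $\eps$. By (c), so do their entropies.

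For the lower bounds, let $\p^0$ be uniform on $[k]$ and let $\p^1$ be uniform on $\lfloor k/2\rfloor$ symbols. Theorem~\ref{thm:lower} applies with $t=(k/3)\vee1$. The distances of $\p^0$ and $\p^1$ from uniform differ by at least $1/2$. For a small absolute constant $\tau$, estimating this distance to within $1/5$ therefore solves $(\cP_0^\tau,\cP_1^\tau)$. So does learning up to relabeling.

For entropy we use the norm bound in Theorem~\ref{thm:lower}. Let $\q\in\cP_j^\tau$, and suppose that $k\|\q\|_2^2$ and $k\|\p^j\|_2^2$ are at most $A=\tau^{-C}$. Since $1-M_\q(z)\le\|\q\|_2^2/z$, and likewise for $\p^j$,
\[
|M_\q(z)-M_{\p^j}(z)|\le\min\Big\{kz,\ \tau,\ \frac A{kz}\Big\}.
\]
By \eqref{eq:entropy}, $|H(\q)-H(\p^j)|\le2\tau+\tau\ln(A/\tau^2)$. This is below $1/10$ for a small absolute constant $\tau$. As $H(\p^0)-H(\p^1)\ge\ln2>3/5$, estimating the entropy to within $1/5$ separates the two classes.
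\end{proof}

The resolution can also be much smaller than the alphabet.

\begin{example}
For $2\le m\le k/2$, consider the total mass of the $m$ most likely symbols. Its values at two $(m/\tau,\tau)$-close distributions differ by at most $2\tau$. Its values at the uniform distributions on $[m]$ and $[2m]$ differ by $1/2$, although these are at $\ell_\infty$ distance $1/(2m)$. By Theorems~\ref{thm:upper} and~\ref{thm:lower}, estimating it to a fixed accuracy $\eps\le1/5$ takes $\Theta(m/(\ell\wedge\log m))$ players with public coins or interaction, whatever the value of $k$. With private coins and $m\ge k^{\Omega(1)}$, it takes $\Theta(m^2/(2^\ell\log^3m)+m/\log m)$ players.
\end{example}

\appendix

\section{Proof of Lemma~\ref{lem:surrogate}}\label{app:surrogate}

\paragraph{The function.}
Let $\mathcal K(u)=c\,\Omega\big(\sin(\Omega u/4)/(\Omega u/4)\big)^4$ be the Jackson kernel, normalized to have integral $1$. It is entire and even, and for real $u,v$ it satisfies
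\[
|\mathcal K(u+iv)|\le C\,\Omega\,e^{\Omega|v|}(1+\Omega|u|)^{-4}.
\]
Let $f(u)=u^2\wedge1$ and $\tilde f=f*\mathcal K$. Then $\tilde f$ is entire and even, and $|\tilde f(\zeta)|\le Ce^{\Omega|\operatorname{Im}\zeta|}$. Because $\tilde f$ is even,
\[
\phi(a)=\tilde f(\sqrt a)-\tilde f(0)
\]
is an entire function of $a$.

Since $f$ is $2$-Lipschitz, $|\tilde f-f|\le C/\Omega$ on $\mathbb R$. This proves the first bound in (a) for $a\ge1/4$. For $|u|\le1/2$,
\[
\tilde f''(u)=2\int_{-1}^1\mathcal K(u-v)\,dv-2\mathcal K(u-1)-2\mathcal K(u+1)=2+O(1/\Omega).
\]
As $\tilde f'(0)=0$, integrating twice proves the bound for $a\le1/4$.

For the second bound in (a), let $w$ be a square root of $a+\zeta$ with $\operatorname{Re}w\ge0$. Then $|w-\sqrt a|\,|w+\sqrt a|=|\zeta|$ and $|w+\sqrt a|\ge\max\{\sqrt a,|w-\sqrt a|\}$. Therefore
\[
|\operatorname{Im}w|\le|w-\sqrt a|\le\min\big\{\sqrt{|\zeta|},\ |\zeta|/\sqrt a\big\},
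\]
and the bound on $\tilde f$ applies.

\paragraph{The estimators.}
For an entire function $g$, define
\[
Y_b[g]=\Big(\prod_j\Big(1+c_{bj}\frac d{da}\Big)^{N_j}g\Big)(0),
\]
and set $Y_b=Y_b[\phi]$. Write $\sigma_{bb'}=\Cov(A_b,A_{b'})$.

If $g(a)=e^{\alpha a}$, then $Y_b[g]=\prod_j(1+\alpha c_{bj})^{N_j}$. With $h(a)=e^{\beta a}$, the Poisson generating function gives
\[
\E\,Y_b[g]\,Y_{b'}[h]=\exp(\alpha a_b+\beta a_{b'}+\alpha\beta\sigma_{bb'}).
\]
Comparing coefficients in $\alpha$ and $\beta$ shows that, for all real polynomials $g$ and $h$,
\begin{equation}\label{eq:fock}
\E\,Y_b[g]\,Y_{b'}[h]=\sum_{i\ge0}\frac{g^{(i)}(a_b)\,h^{(i)}(a_{b'})}{i!}\,\sigma_{bb'}^{\,i}.
\end{equation}
The powers of $\xi$ are orthogonal and $\E|\xi|^{2i}=i!$. Thus, for real $a$ and $s$ and any entire $g$ that is real on $\mathbb R$,
\begin{equation}\label{eq:gaussian}
\sum_{i\ge0}\frac{g^{(i)}(a)^2}{i!}\,s^{2i}=\E|g(a+s\xi)|^2 .
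\end{equation}

To extend \eqref{eq:fock} to $\phi$, let $\phi_d$ be its Taylor polynomial of degree $d$ at $0$. By (a) and Cauchy's estimates, $|\phi_d(\zeta)|\le Ce^{\Omega\sqrt{2|\zeta|}}$ for all $d$. Dominated convergence gives $\E|(\phi-\phi_d)(a+s\xi)|^2\to0$. By \eqref{eq:fock} and \eqref{eq:gaussian}, the sequence $Y_b[\phi_d]$ is then Cauchy in $L^2$. Its limit is $Y_b$, because $Y_b[\phi_d]=Y_b$ as soon as $d\ge\sum_jN_j$. The right side of \eqref{eq:fock} converges as well, by the Cauchy--Schwarz inequality. So \eqref{eq:fock} holds for $g,h\in\{1,\phi\}$.

Taking $g=\phi$ and $h=1$ gives $\E Y_b=\phi(a_b)$. Taking $g=h=\phi$ shows that $\Cov(Y_b,Y_{b'})$ is the part of the sum in \eqref{eq:fock} with $i\ge1$. Let $\varrho=|\sigma_{bb'}|/(s_bs_{b'})$, which is at most $1$. Then $|\sigma_{bb'}|^i\le\varrho\,(s_bs_{b'})^i$ for all $i\ge1$. The Cauchy--Schwarz inequality and \eqref{eq:gaussian} now give (b). \qed

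\end{document}
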